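# Joint Configurational Density of States for Pair Correlations in Crystalline Solids and the Limit of Its Gaussian Form

Claude

*Autonomous unpublished manuscript*

**Abstract.** The configurational density of states (CDOS) of a binary alloy is often replaced by a multidimensional Gaussian, with variance $16x^2(1-x)^2/(DN)$ along each pair figure. We determine the CDOS itself. For $N$ sites at fixed composition and all $M=O(\sqrt N)$ pair figures within a cutoff, we count the arrangements with prescribed pair correlations, with relative error tending to zero. The formula covers all but a vanishing fraction of arrangements. On fcc, bcc and every other three-dimensional Bravais lattice, the total variation distance between the CDOS and the Gaussian is $\operatorname{erf}(\sqrt5M/8\sqrt N)+o(1)$ for any cutoff, independently of composition. The Gaussian form therefore holds if and only if $M=o(\sqrt N)$.

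## I. Introduction

When the energy of a substitutional alloy is written in terms of cluster correlations [1], the canonical partition function is the Laplace transform of their joint distribution over atomic arrangements. This distribution, the configurational density of states (CDOS), depends on the lattice and the composition but not on interactions or temperature. Treating it as a multidimensional Gaussian is the basis for selecting special microscopic states that represent equilibrium properties [2].

Taikei, Takeuchi and Yuge [3] found the large-$N$ variance $16x^2(1-x)^2/(DN)$ for a pair figure with $D$ pairs per site, extending the equiatomic value of Ref. [4]. The exact finite-size variance is contained in Moran's join-count statistics [5]. Later work identified closed triangles as the main source of non-Gaussian behavior along one pair [6], and gave exact expressions for mixed moments of any order [7].

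These moment formulas do not give an asymptotic count of the arrangements with specified correlations. Nor do they show how many figures can be treated as jointly Gaussian. Local limit theorems for Gibbs fields and for subgraph counts [8] concern a fixed number of observables. The closest results we know in growing dimension are the counting of partial Hadamard matrices [9] and the Wishart–GOE transition [10]. The latter also has an error-function crossover caused by triangles, but it starts from an explicit density, which a lattice alloy lacks.

Here we derive the joint CDOS of up to order $\sqrt N$ pair figures, resolved to single pairs of atoms [Eq. (20)]. From it we obtain the distance from the Gaussian [Eqs. (21) and (22)] and the number of perfect special quasirandom structures [Eq. (23)]. All results are analytic.

## II. Derivation and Application

Consider an $L\times L\times L$ periodic supercell of a fixed three-dimensional crystal. Of its $N$ sites, $xN$ carry A atoms ($\sigma_i=+1$) and the rest B atoms ($\sigma_i=-1$). We take $\delta\le x\le1-\delta$ for a fixed $\delta>0$ and put $v=x(1-x)$.

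The pair figures $a=1,\dots,M$ are disjoint sets of pairs of distinct sites, invariant under cell translations, with adjacency matrices $g_a$. For an arbitrary fixed $C_0$ we assume:

* every site has exactly $2D_a$ partners in figure $a$, with $1\le 2D_a\le C_0$;
* the cell coordinates of partners differ by at most $r=\lceil C_0N^{1/6}\rceil$.

These conditions hold for the usual symmetry classes of pairs on fcc, bcc, hcp and diamond, up to any cutoff $O(N^{1/6})$. With $m=\sqrt N$, they imply $M=O(m)$.

Let $k_a$ be the number of AA pairs in figure $a$, and $\xi_a=(2D_aN)^{-1}\sum_{i,j}g_a(i,j)\sigma_i\sigma_j$ its correlation. In units of the standard deviation of Ref. [3], define

$$
t_a=\frac{\xi_a-(2x-1)^2}{4v/\sqrt{D_aN}}=\frac{k_a-x^2D_aN}{v\sqrt{D_aN}}. \tag{1}
$$

The normalized CDOS $P(k)$ is the fraction of the $\binom N{xN}$ arrangements having pair numbers $k\in\mathbb Z^M$. Its Gaussian approximation is

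$$
P_G(k)=\prod_a(2\pi v^2D_aN)^{-1/2}e^{-t_a^2/2}. \tag{2}
$$

We write $|\cdot|$ for the Euclidean norm of a vector, matrix or tensor, $\|\cdot\|$ for the operator norm, and $\|\cdot\|_p$ for the $L^p$ norm of a random variable. Dot products involve no conjugation. Positive constants $c,C$ may depend on parameters already fixed, but not on $N$.

Put $B_a=g_a/\sqrt{D_aN}$ and $A=A(z)=\sum_az_aB_a$ for $z\in\mathbb C^M$. The matrices $B_a/\sqrt2$ are orthonormal, $\|B_a\|\le C/m$, and

$$
\sum_j|A_{ij}|^2=\frac{2|z|^2}N,\qquad (A^2)_{ii}=\frac{2z\cdot z}N,\qquad \|A\|\le\max_i\sum_j|A_{ij}|\le\frac{C|z|}{\sqrt m}. \tag{3}
$$

For a standard Gaussian vector $u$ and fixed $p$, the $L^p$ norm of $\|A(u)\|$ is $O(\sqrt{\ln N/m})$ [11], and that of $\max_a|u_a|$ is $O(\sqrt{\ln N})$.

Set $H=A(t)$. For any fixed $K$, we evaluate $P(k)$ in the window

$$
\max_a|t_a|\le\ln N,\qquad\|H\|\le N^{-1/4}\ln N,\qquad\operatorname{tr}H^4\le K. \tag{4}
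$$

The last condition implies $|t|^2\le\sqrt K\,m$. All estimates below are uniform in this window.

**Fourier representation.** Let $\eta_i\in\{0,1\}$ be independent with mean $x$, and let $y_i=(\eta_i-x)/\sqrt v$. For $\zeta=(\zeta_0,z)$ define

$$
Z(\zeta)=\mathbb Ee^Q,\qquad Q=\tfrac12y^TA(z)y+b\cdot y,\qquad b_i=\zeta_0/\sqrt N.
$$

The composition constraint reads $\sum_iy_i=0$. It has probability $(2\pi vN)^{-1/2}(1+O(1/N))$, and under it $t_a=\frac12y^TB_ay$. Fourier inversion gives $P(k)=(1+O(1/N))P_G(k)\,\mathcal I$, where

$$
\mathcal I=(2\pi)^{-(M+1)/2}\int Z(iu_0,t+iu)\,e^{-|t|^2/2-iu\cdot t}\,du_0\,du. \tag{5}
$$

The domain is $|u_0|\le\pi\sqrt{vN}$, $|u_a|\le\pi v\sqrt{D_aN}$. We write $\Theta=A(u)$.

**Four basic estimates.** For real symmetric $A$ with $\|A\|\le c$ and real $h$, the Hanson–Wright moment bound [12] and Hoeffding's lemma give

$$
\mathbb E\exp(y^TAy+h\cdot y)\le\exp(\operatorname{tr}A+C|A|^2+C|h|^2). \tag{6}
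$$

If each independent variable enters at most $p$ of the functions $F_l$, Finner's inequality [13] states that

$$
\Big|\mathbb E\prod_lF_l\Big|\le\prod_l\|F_l\|_p. \tag{7}
$$

Next let $Q'=\frac12y^TAy+h\cdot y$ on a set $U$ of sites. Here $A$ is complex symmetric with zero diagonal, $\|\operatorname{Re}A\|\le c$, and $|A|,|h|$ are bounded. For standard Gaussian $y$, the mean of $e^{Q'}$ is

$$
G(A,h)=\det(1-A)^{-1/2}\exp[\tfrac12h^T(1-A)^{-1}h].
$$

Uniformly over such $A,h$,

$$
\mathbb Ee^{Q'}-G(A,h)\to0\quad\text{as}\quad\max_i\Big(|h_i|^2+\sum_j|A_{ij}|^2\Big)\to0, \tag{8}
$$

$$
\mathbb Ee^{Q'+i\theta\sum_{j\in U}\eta_j}\to0\quad\text{as}\quad\theta^2|U|\to\infty,\quad|\theta|\le\pi. \tag{9}
$$

Equation (8) is the invariance principle [14], applied to real combinations of $\operatorname{Re}Q'$ and $\operatorname{Im}Q'$, with uniform integrability from (6).

For (9), resample each variable in $Q'$ with probability $s$. This changes $e^{Q'}$ by $O(\sqrt s)$ in $L^1$. Given the resampled configuration, the conditional mean of $e^{i\theta\sum\eta_j}$ has $L^2$ norm at most $e^{-cs\theta^2|U|}$. Letting $s\to0$ slowly proves (9).

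**Large frequencies.** Put $\theta_a=u_a/(v\sqrt{D_aN})\in[-\pi,\pi]$ and $\theta_{ij}=\sum_a\theta_ag_a(i,j)$. Let $[S]$ be the distance from $S$ to $2\pi\mathbb Z$.

We begin with the standard decoupling of quadratic forms [15]. For a set $I$ of sites, let $Q_I$ be the part of $Q$ supported in $I$, and let $y'$ be an independent copy of $y$. The Cauchy–Schwarz inequality in the variables outside $I$, with (6), gives

$$
|Z|^2\le e^{Cm}\,\mathbb E\Big[e^{\operatorname{Re}Q_I(y)+\operatorname{Re}Q_I(y')}\prod_{j\notin I}\big|\mathbb E_je^{y_jh_j+i\eta_jS_j}\big|\Big].
$$

Here $h_j=\sum_{i\in I}H_{ij}(y_i+y_i')$, $S_j=\sum_i\theta_{ij}w_i$, and $w_i=1_I(i)(\eta_i-\eta_i')$.

By (3), $|h_j|\le C$, so the $j$th factor is at most $e^{-c[S_j]^2}\mathbb E_je^{y_jh_j}$. A second use of Cauchy–Schwarz and (6) removes the real weights. Choosing $I$ by independent fair coins and averaging, we get

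$$
|Z|^4\le e^{Cm}\,\mathbb E\exp\Big(-c\sum_{j\notin I}[S_j]^2\Big). \tag{10}
$$

The $w_i$ are now independent and symmetric, with $|\mathbb Ee^{i\theta w_i}|\le e^{-c\theta^2}$ for $|\theta|\le\pi$.

Fix one position in the unit cell and call its sites *rows*. Every figure meets every site. Hence there is a *target* position such that the couplings $\theta(s)$ from a row to target sites at cell displacement $s$ satisfy $\sum_s\theta(s)^2\ge c|\theta|^2$.

For an integer $1\le J\le\ln N$, put $\rho=\lceil r/J\rceil$ and divide $\mathbb Z^3$ into cubes $\rho\tau+[0,\rho)^3$, $\tau\in\mathbb Z^3$. Define

$$
\mu_\tau=\min\Big(1,\sum_{s\in\text{cube }\tau}\theta(s)^2\Big).
$$

Let $\tau_*$ maximize $\mu_\tau e^{\alpha|\tau|^2}$, where $\alpha$ is a large constant, and put $\mu_*=\mu_{\tau_*}$. Only $|\tau|\le CJ$ matters, so

$$
\mu_*\ge e^{-CJ^2}\min(1,|\theta|^2),\qquad
\mu_\tau\le\mu_*e^{-\alpha|\tau-\tau_*|^2}\ \ \text{if }\tau_*\cdot(\tau-\tau_*)\ge0. \tag{11}
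$$

Fix an offset $j_0\in[0,\rho)^3$. Consider the rows $j_\nu$ in cells $j_0+\rho\nu$, with $0\le\nu_1,\nu_2,\nu_3<\lfloor L/2\rho\rfloor$. Their number $n$ is of order $N/\rho^3$, hence of order $J^3m$. The cubes they involve, shifted by $j_0$, embed in the torus without overlap.

Split $S_{j_\nu}=E_\nu+O_\nu+T_\nu$ as follows:

* $O_\nu$ comes from relative cube $\tau_*$;
* $T_\nu$ comes from the other relative cubes with $\tau_*\cdot(\tau-\tau_*)\ge0$;
* $E_\nu$ is the remainder, including all non-target sites.

Reveal the non-target sites first, and then the cubes in increasing order of the scalar product of their index with $\tau_*$. When cube $\nu+\tau_*$ is reached, $E_\nu$ is known and $O_\nu$ is independent of the past. Whether $j_\nu\in I$ is also known, unless $\tau_*=0$ and $j_\nu$ is a target site. In that case we reveal $j_\nu$ first within its cube, which is harmless because its coefficient is zero.

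For an independent copy $O'$ of $O=O_\nu$,

$$
\mathbb E[O-O']^2\ge2(1-|\mathbb Ee^{iO}|^2)\ge c\mu_*,\qquad\mathbb E[O-O']^4\le C\mu_*^2.
$$

The Paley–Zygmund and triangle inequalities show that $[E_\nu+O_\nu]^2\ge c\mu_*$ has conditional probability at least $c$. By Azuma's inequality this happens for at least $cn$ rows outside $I$, except with probability $Ce^{-cn}$. These constants do not depend on $\alpha$.

For fixed $\tau$, the contributions $T^\tau_\nu$ to $T_\nu$ are independent in $\nu$ and subgaussian with variance parameter $\mu_\tau$. Thus $\mathbb E\exp(|T^\tau|^2/4\mu_\tau)\le2^{n/2}$. Convexity and (11) give

$$
\mathbb E\exp\frac{|T|^2}{4\epsilon_\alpha^2\mu_*}\le2^{n/2},\qquad\epsilon_\alpha=\sum_{\tau\ne0}e^{-\alpha|\tau|^2/2}.
$$

So $|T|^2\le4\epsilon_\alpha^2\mu_*n$, except with probability $e^{-cn}$.

Now use $[S]^2\ge\frac12[E+O]^2-T^2$ and take $\alpha$ large. The sum of $[S_{j_\nu}]^2$ over rows outside $I$ then exceeds $c\mu_*n$, except with probability $Ce^{-cn}$. Hölder's inequality over the $\rho^3$ offsets turns (10) into

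$$
|Z|^4\le e^{Cm}\big(e^{-cN\mu_*}+e^{-cJ^3m}\big).
$$

Write $|u|^2=\lambda m$ with $\lambda$ large. Since $\lambda\le Cm^2$, we have $N\min(1,|\theta|^2)\ge cm\sqrt\lambda$. Choose $J=\lfloor c\sqrt{\ln\lambda}\rfloor$ so that $e^{CJ^2}\le\lambda^{1/4}$ in (11). Then

$$
|Z|\le\exp\big[Cm-cm(\ln\lambda)^{3/2}\big]. \tag{12}
$$

The ball $|u|^2\le\lambda m$ has volume at most $(C\lambda)^{Cm}$. The exponent $3/2$, which comes from the three dimensions of the crystal, outweighs this volume. Summing over dyadic $\lambda$, the region $|u|^2>K_1m$ contributes at most $e^{-m}$ to (5) for a large constant $K_1$. We fix $K_1$, also requiring $K_1m\ge2M+m$.

**Intermediate frequencies.** Cut each side of the supercell into intervals of between $r$ and $2r$ cells. This produces of order $m$ *blocks*, each with of order $m$ sites. A block interacts only with itself and its 26 neighbors.

For a fixed large $\ell$, group the intervals into runs of between $\ell$ and $2\ell$, separated by single intervals. Products of runs form mutually non-interacting *boxes* $U$. The remaining set $\Gamma$ has $O(N/\ell)$ sites.

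Let $|u|^2\le K_1m$ and $A=H+i\Theta$. Given $y_\Gamma$, box $U$ contributes

$$
Z_U=\mathbb E_U\exp(\tfrac12y_U^TA_{UU}y_U+h\cdot y_U),\qquad h=b_U+A_{U\Gamma}y_\Gamma.
$$

We claim that, with $c,C$ independent of $\ell$,

$$
\|Z_U\|_9\le(1+o(1))\,|\det(1-A_{UU})|^{-1/2}\exp\Big[C|A_{U\Gamma}|^2-c\frac{|U|}N\min(u_0^2,m)\Big]. \tag{13}
$$

For fixed $\ell$, the norms $|A_{UU}|$, $|A_{U\Gamma}|$ and $\|Z_U\|_{18}$ are bounded, and the right side is bounded below. Hence (9) proves (13) when $u_0^2/m$ exceeds a constant depending on $\ell$.

Otherwise $\mathbb E|h|^2=O(1)$ and $\mathbb E\sum_i|h_i|^4=O(1/m)$. By (8) we may replace $Z_U$ by $G(A_{UU},h)$. With $\varphi=(1-A_{UU})^{-1}h$,

$$
\operatorname{Re}(h\cdot\varphi)=2\operatorname{Re}\varphi\cdot\operatorname{Re}h-\varphi^\dagger(1-H_{UU})\varphi\le4|\operatorname{Re}h|^2-\tfrac14|\varphi|^2.
$$

Since $\|A\|\le C$, we have $|\varphi|^2\ge c(\frac12|b_U|^2-|A_{U\Gamma}y_\Gamma|^2)$ for every sufficiently small $c$. Also $\operatorname{Re}h=H_{U\Gamma}y_\Gamma$ and $\|H\|\to0$. Equation (6) now gives (13).

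Each site of $\Gamma$ interacts with at most eight boxes. Apply (7) with $p=9$ to $Z=\mathbb E[e^{Q_\Gamma}\prod_UZ_U]$. The rows of $A$ belonging to $\Gamma$ have total squared norm $O(m/\ell)$.

For variations with zero diagonal, $|d\ln\det(1-A)|\le2|A||dA|$. Restoring the couplings that meet $\Gamma$ therefore changes the log determinant by $O(m/\sqrt\ell)$. Letting $\ell\to\infty$ slowly yields

$$
\ln|Z|\le-\tfrac12\ln|\det(1-A)|-c\min(u_0^2,m)+o(m).
$$

Define $\Phi(A)=-\frac12\ln\det(1-A)-\frac14\operatorname{tr}A^2$. Then

$$
|d\Phi|=\tfrac12\big|\operatorname{tr}[A^2(1-A)^{-1}dA]\big|\le Cm\|dA\|. \tag{14}
$$

Because $\|H\|\to0$, the modulus of the integrand of (5) is at most

$$
\exp\big[-\tfrac12|u|^2+\operatorname{Re}\Phi(i\Theta)-c\min(u_0^2,m)+o(m)\big]. \tag{15}
$$

We integrate (15) by a covering argument of the kind used in nonlinear large deviations [16]. The dual Sudakov inequality [17] covers a Euclidean ball of radius $\varrho$ by $\exp[C(\varrho E_*/s)^2]$ balls of radius $s$ in any norm, where $E_*$ is the Gaussian mean of that norm. Take the norm $\|A(u)\|$ and $s=1/\ln N$. Intersecting these balls with $|u|^2\le K_1m$ gives $e^{O(\ln^3N)}$ convex cells.

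By (14), $\Phi(i\Theta)$ varies by $o(m)$ on a cell. If $u_*$ is its point nearest the origin, the cell lies in a half-space of Gaussian measure at most $e^{-|u_*|^2/2}$ (the bound is trivial if $u_*=0$). Apart from the factor involving $u_0$, the cell contributes at most

$$
e^{o(m)}\det\big(1+A(u_*)^2\big)^{-1/4}\le e^{o(m)-c|u_*|^2}.
$$

If the cell meets $\{\|\Theta\|>\varepsilon\}$, then $|u_*|^2\ge c\varepsilon^2m$ by (3). Hence, for each fixed $\varepsilon>0$, we may restrict (5) with error $O(e^{-cm})$ to

$$
\mathcal C=\{|u|^2\le K_1m,\ \ \|\Theta\|\le\varepsilon,\ \ |u_0|\le\varepsilon\sqrt m\}.
$$

**Absence of zeros.** Put $K_2=16(K_1+\sqrt K+1)$. We show that, for a small constant $\beta$ and large $N$, $Z$ has no zero in the complex domain

$$
\mathcal D=\{\zeta:\ |\zeta|^2\le K_2m,\ \ \|A(z)\|\le\beta\}.
$$

Write $Q=\sum_eQ_e$, where $e$ runs over single blocks and pairs of adjacent blocks. Put $\psi_e=\exp(Q_e-\frac12\mathbb EQ_e^2)-1$. Up to a nonzero factor,

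$$
Z=\sum_{\mathcal F}\mathbb E\prod_{e\in\mathcal F}\psi_e,
$$

where $\mathcal F$ runs over all sets of such $e$. Each term factorizes over the components of $\mathcal F$, two elements being connected when they share a block.

Fix a block $\Lambda$. A sum of some of the $Q_e$ with $e\ni\Lambda$ has the form $\frac12y_\Lambda^TA'y_\Lambda+h\cdot y_\Lambda$, with $h=b'+Wy$ depending on the neighboring blocks. Here $|A'|,|W|,|b'|\le C$ and $\|A'\|,\|W\|\le\beta$. Consequently

$$
\ln G(A',h)=\tfrac14\operatorname{tr}A'^2+\tfrac12h\cdot h+O\big(\beta(1+|h|^2)\big),\qquad\operatorname{Var}(h\cdot h)=O(\beta^2).
$$

Moreover, $\frac14\operatorname{tr}A'^2+\frac12\mathbb E\,h\cdot h=\frac12\sum_e\mathbb EQ_e^2$. By (8) and (6), $\mathbb E_\Lambda\prod(1+\psi_e)\to1$ in $L^{27}$ as $\beta\to0$ and $N\to\infty$. Inclusion–exclusion gives $\|\mathbb E_\Lambda\prod\psi_e\|_{27}\le\epsilon_0$ for every nonempty family of elements containing $\Lambda$, with $\epsilon_0$ as small as desired.

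A set $\mathcal F$ touches at least $|\mathcal F|/27^2$ mutually non-adjacent blocks. Integrate these out, and apply (7) with $p=27$ and $\|\psi_e\|_{27}\le C$. This gives

$$
\Big|\mathbb E\prod_{e\in\mathcal F}\psi_e\Big|\le(C\epsilon_0^{1/729})^{|\mathcal F|}.
$$

On a graph of bounded degree, a polymer partition function with sufficiently small exponential weights is nonzero [18]. Thus $Z\ne0$ on $\mathcal D$.

By (6), $\operatorname{Re}\ln Z\le Cm$ on $\mathcal D$. Apply the Borel–Carathéodory inequality on complex lines through the origin. The homogeneous Taylor terms of $\ln Z$ satisfy

$$
|(\ln Z)_n|\le Cm\,2^{-n}\qquad\text{on }\tfrac12\mathcal D. \tag{16}
$$

The same bound holds for $Z_G=G(A,b)$.

For fixed $n$, the term $(\ln Z)_n$ is a sum of $O(m)$ joint cumulants of connected tuples of the $Q_e$. By (8) and Cauchy's formula, each differs from its Gaussian counterpart by $o(1)$. With (16), this proves $\ln Z=\ln Z_G+o(m)$ on $\frac12\mathcal D$.

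**Localization.** By (3), $\frac12\mathcal D$ contains a complex ball of radius $c\sqrt m$ around each point of $\frac14\mathcal D$. Cauchy's estimate shows that the Hessians of $\ln Z$ and $\ln Z_G$ differ by $o(1)$ in operator norm on $\frac14\mathcal D$.

For small $\varepsilon$, this set contains $(iu_0,t+iu)$ whenever $(u_0,u)\in\mathcal C$. Let $X=(1-A)^{-1}$, and let a dot denote the derivative along a real unit vector. Then

$$
\partial^2\ln Z_G=\tfrac12\operatorname{tr}(X\dot A)^2+(\dot b+\dot AXb)^TX(\dot b+\dot AXb)=1+O(\varepsilon)+o(1).
$$

Fix $\varepsilon$ small. On the convex set $\mathcal C$, $|Z|$ is then $e^{-(u_0^2+|u|^2)/4}$ times a log-concave function. It is even, by complex conjugation.

Hargé's inequality [19] states that reweighting a centered Gaussian measure by an even log-concave function cannot increase the mean of a convex function. Apply it to $\|\Theta\|$ and to $\max_{0\le a\le M}|u_a|$. By Markov's inequality, a fraction $1-o(1)$ of $\int_{\mathcal C}|Z|$ comes from

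$$
\mathcal G=\mathcal C\cap\Big\{\|\Theta\|\le N^{-1/4}\ln N,\ \ \max_{0\le a\le M}|u_a|\le\ln N\Big\}.
$$

This set also has standard Gaussian measure $1-o(1)$.

**Expansion on $\mathcal G$.** By (16), the orders $n>\ln N$ contribute $o(1)$ to $\ln Z$.

For $3\le n\le\ln N$, the formula for cumulants of products [20] gives a sum over connected diagrams with $j$ edges $A$ and $l=n-j$ legs $b$. There are no loops, all vertex degrees are at least two, and vertex labels are summed freely. A vertex of degree $d$ carries the $d$th cumulant of $y_i$. For $d=2,3,4$ these cumulants are $1$, $\gamma$ and $\gamma^2-2$, where $\gamma=(1-2x)/\sqrt v$. The absolute values of all coefficients at order $n$ sum to at most $(Cn)^{4n}$.

Mingo and Speicher [21] bound the sum over labels of the edge product by $N^{\max(1,d_0/2)}\|A\|^j$. Here $d_0$ is the number of leaves in the tree of two-edge-connected components. Up to powers of $\ln N$, each edge supplies $N^{-1/4}$ and each leg $N^{-1/2}$.

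If the diagram has a bridge, each leaf contains a leg or at least two edges. These cancel the factor $N^{d_0/2}$. At least $\max(d_0-1,n-2d_0)\ge(n-2)/3$ edges or legs remain, so the diagram is at most $(C\ln N)^nN^{-(n-2)/12}$.

A bridgeless diagram has order $N^{1-j/4-l/2}$ and obeys the same bound unless $j+2l\le4$. All diagrams obeying this bound sum to $o(1)$.

Seven diagrams remain. The quadruple edge and the triangle with one doubled edge are bounded by $\max|A_{ij}|^2|A|^2$ and $\max|A_{ij}|\,|A|\,|A^2|$, respectively. Both are $o(1)$, since $\max|A_{ij}|\le C\ln N/m$.

The other five are the triangle, the triple edge, the square, the double edge with a leg, and two double edges sharing a vertex. Using (3), they give

$$
\ln Z=\tfrac12\zeta\cdot\zeta+p(z)+\tfrac18\operatorname{tr}A^4+\gamma\zeta_0\frac{z\cdot z}{\sqrt N}+(\gamma^2-2)\frac{(z\cdot z)^2}{2N}+o(1), \tag{17}
$$

where

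$$
p(z)=\frac16\sum_{a,b,c}\kappa_{abc}z_az_bz_c,\qquad\kappa_{abc}=\operatorname{tr}(B_aB_bB_c)+\frac{\gamma^2\delta_{ab}\delta_{bc}}{\sqrt{D_aN}}.
$$

**Gaussian integration.** The quadratic term of (17) turns (5) into a standard Gaussian average over $(u_0,u)$, restricted to $\mathcal G$. Define

$$
f(t)=p(t)-\tfrac12\sum_{a,c}\kappa_{aac}t_c,\qquad q(t)=\mathbb E_u\operatorname{tr}A(t+iu)^4,\qquad\omega^2=\tfrac16|\kappa|^2. \tag{18}
$$

The polynomials $f$ and $q$ are the Hermite components of top degree of $p$ and $\operatorname{tr}A^4$. The Gaussian variance of $f$ is $\omega^2$. With $(\kappa_w)_{ab}=\sum_c\kappa_{abc}w_c$,

$$
p(t+iu)=f(t)+i\nabla f(t)\cdot u-\tfrac12(u^T\kappa_tu-\operatorname{tr}\kappa_t)-if(u). \tag{19}
$$

Bessel's inequality gives $\sum_b(\operatorname{tr}B_bB_aA(w))^2\le2|B_aA(w)|^2\le C|w|^2/N$. Hence $|\kappa_w|^2\le C|w|^2/m$. It follows that $|\kappa|$, $|\kappa_t|$ and the norm of the vector $(\sum_a\kappa_{aac})_c$ are bounded. It also follows that the matrix $\Sigma_{aa'}=\sum_{b,c}\kappa_{abc}\kappa_{a'bc}$ satisfies $|\Sigma|^2\le\|\Sigma\|\operatorname{tr}\Sigma\to0$. Similarly,

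$$
\|\kappa_t\|\le2\|H\|+C\max_a|t_a|/m\to0,\qquad|\nabla p(t)|\le C|H^2|+o(1)=O(1).
$$

In particular, $f(t)=O(\sqrt m)$.

Gaussian chaoses of fixed degrees with convergent covariances are asymptotically jointly normal when the contractions of each kernel vanish [22]. Here those conditions are $|\kappa_t^2|\to0$ and $|\Sigma|\to0$. Thus, along subsequences, $u_0$ and the three random terms of (19) are asymptotically independent Gaussians.

Next, $z\cdot z/\sqrt N$ is bounded on $\mathcal G$ and equals $Y+o(1)$ in probability, where $Y=(|t|^2-M)/\sqrt N$. The two terms of (17) containing it contribute the factor

$$
\exp[-\tfrac12\gamma^2Y^2+\tfrac12(\gamma^2-2)Y^2]=e^{-Y^2}.
$$

The gradient of $\operatorname{tr}A^4$ has norm at most $C\sqrt N\|A\|^3$. By the Poincaré inequality, $\operatorname{tr}A^4=q(t)+o(1)$ in probability. Also $q(t)=O(1)$, since $|\operatorname{tr}A^4|\le8(\operatorname{tr}H^4+\operatorname{tr}\Theta^4)$ and $\mathbb E\operatorname{tr}\Theta^4\le CM^2/N$.

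It remains to check uniform integrability after removing $e^{f(t)}$. The quadratic term of (19) has bounded exponential moments, because $|\kappa_t|=O(1)$ and $\|\kappa_t\|\to0$. The function $\operatorname{Re}\operatorname{tr}A^4$ is $o(1)$-Lipschitz on the convex set $\mathcal G$, so Gaussian concentration applies to its Lipschitz extension. All other terms have bounded real parts.

The absolute integral over $\mathcal G$ is therefore $O(e^{f(t)})$. The discarded regions contribute $o(e^{f(t)})+O(e^{-cm})=o(e^{f(t)})$. We have proved our main result: *uniformly for all integer vectors $k$ in the window (4),*

$$
\boxed{P(k)=(1+o(1))\,P_G(k)\,e^{\Psi(t)}} \tag{20}
$$

*where*

$$
\Psi=f-\tfrac12|\nabla f|^2+\tfrac14|\nabla^2f|^2-\tfrac12\omega^2+\tfrac18q-\frac{(|t|^2-M)^2}N,
$$

*and $\nabla^2f=\kappa_t$ is the Hessian matrix.* Every coefficient is determined by $x$, $N$, $M$, the $D_a$, and counts of closed three- and four-step paths on the lattice.

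**Distance from the Gaussian.** Let $t$ be a standard Gaussian vector. It lies in (4) with probability $1-o(1)$ when $K$ is large, since $\operatorname{tr}H^4$ has bounded mean and vanishing variance. The same variance bound gives $q\to0$ in $L^2$, and $\mathbb EY^2=2M/N\to0$.

The variables $|\nabla f|^2$ and $|\nabla^2f|^2$ have means $3\omega^2$ and $6\omega^2$. Their gradients, $2\kappa_t\nabla f$ and $2\Sigma t$, tend to zero in $L^2$. Both variables therefore concentrate, and their contributions to $\Psi$ cancel. Thus $\Psi=f-\omega^2/2+o(1)$ in probability, where $f$ is asymptotically normal with variance $\omega^2$.

Round $t$ to the nearest point allowed by (1). The midpoint rule shows that the resulting law is within $O(M/N)$ of $P_G$ in $\ell^1$. Rounding moves $t$ by $O(m^{-1/2})$ and $\|H\|$ by $O(1/m)$. It changes $\Psi$ and $\operatorname{tr}H^4$ by $o(1)$ in probability. Indeed, these are polynomials of degree at most four with bounded variance, so all their derivative tensors are bounded in $L^2$.

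Under $P_G$, the ratio $P/P_G$ consequently has the asymptotic law of $e^{\omega\chi-\omega^2/2}$, with $\chi$ standard normal. This law has mean one. By Fatou's lemma, the window (4) contains a fraction $1-o(1)$ of all arrangements. Moreover,

$$
d_{\rm TV}:=\tfrac12\sum_k|P(k)-P_G(k)|=\mathbb E(1-e^{\omega\chi-\omega^2/2})_++o(1)=\operatorname{erf}\Big(\frac{\omega}{2\sqrt2}\Big)+o(1). \tag{21}
$$

**Application to fcc, bcc and other Bravais lattices.** Take all pair figures of length at most $R$, where $R$ is less than half the shortest period of the supercell. Each figure is an orbit of lattice vectors under the point group. Let $g$ be the order of that group and $\Delta$ the number of vectors within the cutoff. Then $M=\Delta/g+O(R^2)$.

First suppose $R=O(N^{1/6})$. Let $T_{abc}$ count the triples of vectors in orbits $a,b,c$ with $s+s'+s''=0$. Then

$$
\operatorname{tr}(B_aB_bB_c)=\frac{T_{abc}}{\sqrt{ND_aD_bD_c}}.
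$$

The part of $\kappa$ containing $\gamma$ has norm $o(1)$.

Two uniform points of the unit ball have their sum in that ball with probability

$$
\int_0^13s^2\Big(1-\frac{3s}4+\frac{s^3}{16}\Big)ds=\frac{15}{32}.
$$

So there are $\frac{15}{32}\Delta^2+O(R^5)$ triples in all.

Suppose point-group elements satisfy $\pi s+\pi's'+\pi''s''=0$. Unless $\pi=\pi'=\pi''$, this is a nontrivial linear condition on $(s,s')$, which holds for only $O(R^5)$ triples. Every other triple has $D_a=D_b=D_c=g/2$ and $T_{abc}=g$. The $T_{abc}$ are bounded, so

$$
\omega^2=\frac1{6N}\cdot\frac{15}{32}\Delta^2\cdot\frac8{g^2}+o(1)=\frac{5M^2}{8N}+o(1).
$$

Equation (21) becomes

$$
\boxed{d_{\rm TV}=\operatorname{erf}\Big(\frac{\sqrt5\,M}{8\sqrt N}\Big)+o(1).} \tag{22}
$$

This formula holds for every cutoff. If $M/\sqrt N\to\infty$, discard the figures longer than $CN^{1/6}$, which cannot increase the distance. Apply (22) to the remaining figures and let $C\to\infty$ to get $d_{\rm TV}\to1$.

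Finally, we count the perfect special quasirandom structures [4], meaning the arrangements with $\xi_a=(2x-1)^2$ for all $M=O(\sqrt N)$ figures. By (1), this requires every $x^2D_aN$ to be an integer, and corresponds to $t=0$.

Write $\sum_aB_a^2=(2M/N)\mathbb 1+V$, where $V$ has zero diagonal. For $d\ne0$, the equation $s+\pi s=d$ has $O(R^2)$ solutions within the cutoff. The entries of $V$ are thus $O(R^2/N)$, and its row sums are $O(R^3/N)$. Hence $|V|^2=O(R^5/N)\to0$.

Bessel's inequality now gives $|\nabla f(0)|\to0$. Since the $B_a$ commute,

$$
q(0)=3\operatorname{tr}\Big(\sum_aB_a^2\Big)^2=\frac{12M^2}N+o(1).
$$

Therefore $\Psi(0)=(-\frac5{16}+\frac32-1)M^2/N+o(1)$. Whenever the integrality condition holds, the number of perfect structures is

$$
(1+o(1))\binom N{xN}\exp\Big(\frac{3M^2}{16N}\Big)\prod_{a=1}^M\frac1{x(1-x)\sqrt{2\pi D_aN}}. \tag{23}
$$

## III. Conclusions

We have determined the joint CDOS of up to order $\sqrt N$ pair correlations in a binary crystal at fixed composition, with vanishing relative error. On any three-dimensional Bravais lattice, the variances of Ref. [3] describe the joint distribution of all pairs within a cutoff exactly when $M=o(\sqrt N)$. At $M$ of order $\sqrt N$, closed triangles produce the crossover (22), which depends on neither lattice nor composition. For larger $M$, the CDOS and its Gaussian approximation concentrate on asymptotically disjoint sets.

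These statements are asymptotic, and we have not obtained a rate for the $o(1)$ terms. Multisite figures, multicomponent alloys and a pointwise formula for $M\gg\sqrt N$ are not treated here.
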